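# A short proof of the semi-Fano twisted connected sum theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corti, Haskins, Nordström and Pacini showed that pairs of semi-Fano threefolds can be matched to give compact $G_2$-manifolds with computable topology and with rigid associative submanifolds. We give a shorter proof. The deformation theory of semi-Fano threefolds is replaced by one observation. Suitably embedded in a product of projective spaces, a threefold with an anticanonical K3 surface and $H^1(\mathcal O)=0$ satisfies $H^1(\mathcal N\otimes K)=0$, by Kodaira vanishing. Every small motion of the K3 surface therefore extends to the threefold. No positivity of $-K$ is used, so the proof applies to all building blocks at once.

## 1. The theorem

### Definitions

Varieties are complex, and cohomology is integral unless stated otherwise. Let $L$ be the K3 lattice.

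A **pair** $(X,S)$ is a smooth projective threefold $X$ with $H^1(\mathcal O_X)=0$, together with a smooth K3 surface $S\in|-K_X|$. A **deformation** of it is a fibre of a smooth projective family of pairs that contains it and has connected base. A **marking** $H^2(S)\cong L$ gives a restriction map $\rho:H^2(X)\to L$, whose image we call $N$. A **rigid curve** is a smooth connected compact curve $C\subset X\setminus S$ with $H^0(\mathcal N_{C/X})=0$.

A **block** is a smooth projective threefold $Z$ with a morphism to $\mathbb P^1$ and a smooth K3 fibre $S\sim -K_Z$ whose class is primitive. It is a **building block** if moreover $N\subset L$ is primitive and $H^3(Z)$ is torsion-free.

A **weak Fano** threefold is a smooth projective $Y$ with $-K_Y$ nef and big. As in [CHNP2], we always assume that $|-K_Y|$ has two smooth members $S,\tilde S$ meeting transversally. Blowing up $S\cap\tilde S$ gives **a block of $(Y,S)$**. We call $Y$ **semi-Fano** if its anticanonical morphism contracts no surface to a point. Blocks and weak Fano threefolds both give pairs (§4).

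Given blocks $(Z_\pm,S_\pm)$ and a diffeomorphism $r:S_+\to S_-$, take product neighbourhoods $\Delta\times S_\pm\subset Z_\pm$, with $\Delta$ the closed disc. The **twisted connected sum** $M$ is obtained by gluing the two manifolds $S^1\times(Z_\pm\setminus(\operatorname{int}\Delta\times S_\pm))$ along their boundaries by
$$(w,z,x)\mapsto(z,w,r(x)).\tag{1}$$

### Statement

The main result of [CHNP2] is spread over its Proposition 6.18 (matching), Theorem 4.8 and Proposition 4.20 (topology), and §5 (rigid associatives). We state it as one theorem.

**Main Theorem.** *Let $(X_\pm,S_\pm)$ be marked pairs, each $X_\pm$ a block or a weak Fano threefold. Put $T_\pm=N_\pm^\perp\subset L$ and $W_\pm=(N_\pm\cap T_\mp)_{\mathbb R}$. Assume for both signs:*

* **(H1)** $(N_\pm)_{\mathbb R}=(N_+\cap N_-)_{\mathbb R}\oplus W_\pm$;
* **(H2)** *$W_\pm$ contains the restriction of a Kähler class of $X_\pm$.*

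*Then there are blocks $Z_\pm$ and a twisted connected sum $M$ of them that realises the given sublattices $N_\pm\subset L$ and has properties (a)–(c) below. If $X_\pm$ is a block, $Z_\pm$ is a deformation of it. If $X_\pm$ is weak Fano (respectively semi-Fano), $Z_\pm$ is a block of a weak Fano (respectively semi-Fano) deformation of it.*

**(a)** *$M$ is simply connected and carries a metric with holonomy $G_2$ for each large neck length $\ell$.*

**(b)** *Suppose finitely many distinct rigid curves $C_j$ in $X_+\sqcup X_-$ are given in advance. For large $\ell$ they yield distinct rigid associative submanifolds of $M$, diffeomorphic to $S^1\times C_j$.*

**(c)** *Suppose each $X_\pm$ is a building block, or is semi-Fano with torsion-free $H^3$. Then the $Z_\pm$ are building blocks. Put $K_\pm=\ker(H^2(Z_\pm)\to L)/\mathbb Z[S_\pm]$, which is zero in the semi-Fano case. With $K=K_+\oplus K_-$ and $H=H^3(Z_+)\oplus H^3(Z_-)$,*
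$$\begin{aligned}
H^2(M)&\cong (N_+\cap N_-)\oplus K,\\
H^3(M)&\cong \mathbb Z\oplus L/(N_++N_-)\oplus(N_+\cap T_-)\oplus(N_-\cap T_+)\oplus H\oplus K,\\
H^4(M)&\cong \mathbb Z\oplus(T_+\cap T_-)\oplus L/(N_-+T_+)\oplus L/(N_++T_-)\oplus H\oplus K^*.
\end{aligned}$$
*Let $\iota_\pm:L\to H^4(Z_\pm)$ be the Gysin maps. Then*
$$\{(a_+,a_-)\in H^4(Z_+)\oplus H^4(Z_-):a_+|_S=a_-|_S\}\,/\,(\iota_+N_-\oplus\iota_-N_+)$$
*is a direct summand of $H^4(M)$, and $p_1(M)$ is the class of $-2(c_2(Z_+),c_2(Z_-))$ in it. An integer divides $p_1(M)$ exactly when it divides $2c_2(Z_\pm)$ in $H^4(Z_\pm)/\iota_\pm N_\mp$ for both signs.*

The "orthogonal pushout" condition of [CHNP2] gives (H1). That paper also asks that $W_\pm$ meet a certain cone, each element of which is restricted from a Kähler class on some member of the deformation type. Taking that member as $X_\pm$ gives (H2). The version of Proposition 6.18 for abstract "generic families" is also proved, in §5.

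The mass production of examples rests on the following special case.

**Corollary.** *Let $Y_\pm$ be semi-Fano with torsion-free $H^3$, marked so that $N_+\perp N_-$ and $N_++N_-$ is primitive. Such markings exist if $b_2(Y_+)+b_2(Y_-)\le 11$. Then the theorem applies, $M$ is 2-connected with torsion-free cohomology, and*
$$b_3(M)=23+b_3(Z_+)+b_3(Z_-),\qquad d:=\operatorname{div}p_1(M)=2\gcd(\operatorname{div}c_2(Z_+),\operatorname{div}c_2(Z_-)).$$
*Let $M_d$ be the $S^3$-bundle over $S^4$ with Euler class $0$ and $p_1=d$. Then $M$ is diffeomorphic to $M_d\,\#\,(b_3(M)-1)(S^3\times S^4)$, up to connected sum with a homotopy sphere if $d=16$ or $48$.*

We do not revisit the individual examples of [CHNP2], or its variant for non-rigid associatives arising from special Lagrangians.

### Previous proofs

The twisted connected sum is due to Kovalev [K], following a suggestion of Donaldson. The crux of matching is *genericity*: almost every $N$-polarised K3 surface should lie in a deformation of $X$, with control of the Kähler cone.

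For Fano threefolds, the occurrence of the generic K3 surface is a theorem of Beauville [B]; see also [K, §7]. The proof in [CHNP2] rests on the extension of Beauville's argument in [CHNP1, §6], which has four stages:

1. Construct moduli stacks of pairs and of lattice-polarised K3 surfaces.
2. Prove that the first stack is smooth, using the Sommese–Esnault–Viehweg extension of Akizuki–Nakano vanishing. This needs the semi-Fano condition.
3. Compute the differential of the forgetful map and deduce that the map is dominant.
4. Produce a cone of Kähler classes valid for the generic member.

Later accounts [CN, No] quote this result. Other kinds of block were checked family by family ([KL], [CHNP2, §7]). Sano [Sa] proved that weak Fano manifolds are unobstructed. Kaloghiros, Liu, Petracci and Zhao [KLPZ] recently extended Beauville's theorem to Gorenstein terminal weak Fano threefolds, so we claim no novelty for that extension.

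### What is new

The new part is the proof of genericity in §3. It needs no moduli stacks, no unobstructedness theorem for threefolds, no computation of a differential, and no vanishing theorem beyond Kodaira's. The Kähler classes come from the ambient product of projective spaces, so they need no separate argument. The proof works for every pair, so genericity never has to be checked for a block.

Part (c) is also shortened. We read it off from the plumbing that Crowley and Nordström [CN] introduced and studied in order to compute Eells–Kuiper invariants. They quote (c) from [CHNP2], but their construction proves it. This avoids the cohomology of $Z_\pm\setminus S_\pm$ and the patching of cocycles and classifying maps.

The arguments in §§5 and 7 follow [K, CHNP2] and are included for completeness. No result of [CHNP1] or [CHNP2] is assumed.

## 2. Quoted results

Besides textbook algebraic geometry and topology, we use the following results, all from outside [CHNP1, CHNP2].

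**K3 surfaces** [H, Chapters 2, 6–8]. A *period* is a point $\sigma\in\mathbb P(L_{\mathbb C})$ with $\sigma^2=0$ and $\sigma\cdot\bar\sigma>0$. A *root* is a vector of $L$ of square $-2$.

* **(K1)** The period map of a Kuranishi family is a local isomorphism. Two marked K3 surfaces with the same period and a common Kähler class are isomorphic as marked surfaces.
* **(K2)** Fix a period $\sigma$. Consider the real vectors $k\perp\sigma$ with $k^2>0$ such that no root is orthogonal to both $k$ and $\sigma$. The connected components of this set are exactly the Kähler cones of the marked K3 surfaces with period $\sigma$.
* **(K3)** The cube of an ample line bundle on a K3 surface is very ample.

**Gluing.** Let $(Z_\pm,S_\pm)$ be blocks and put $V_\pm=Z_\pm\setminus S_\pm$. Let $(\omega^1_\pm,\omega^2_\pm,\omega^3_\pm)$ be hyperkähler triples on $S_\pm$, with $\omega_\pm^2+i\omega_\pm^3$ holomorphic and $[\omega^1_\pm]$ restricted from a Kähler class of $Z_\pm$. Suppose a diffeomorphism $r$ satisfies
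$$r^*(\omega^2_-,\omega^1_-,-\omega^3_-)=(\omega^1_+,\omega^2_+,\omega^3_+).\tag{2}$$
Then the $V_\pm$ carry asymptotically cylindrical Calabi–Yau structures $(\omega_\pm,\Omega_\pm)$ with these limits [HHN, Theorem D]. For large $\ell$, the manifold $M$ carries torsion-free $G_2$-structures $\varphi_\ell$ [K, Theorem 5.34]. As $\ell\to\infty$ they converge smoothly, on compact subsets of $S^1\times V_\pm$, to $d\theta\wedge\omega_\pm+\operatorname{Re}\Omega_\pm$ [La, §2.3]. Their holonomy is $G_2$ if $\pi_1(M)$ is finite [J, Proposition 10.2.2].

**Associatives** [M, §5]. Let $A$ be a closed associative submanifold of a $G_2$-manifold. The linearisation of the associative equation is the self-adjoint elliptic operator $\mathcal Dv=\sum_j e_j\times\nabla^\perp_{e_j}v$ on normal vector fields, where $(e_j)$ is an orthonormal frame of $A$. One calls $A$ *rigid* if $\ker\mathcal D=0$.

**For the Corollary only.** An even nondegenerate lattice of rank at most $11$ with at most three positive directions embeds primitively in $L$. For signature $(1,n)$ with $n\le9$, the embedding is unique up to $O(L)$ [Ni, Theorems 1.12.4 and 1.14.4]. A closed 2-connected 7-manifold with torsion-free cohomology has $d=\operatorname{div}p_1$ divisible by $4$. It is determined by $(b_3,d)$ up to connected sum with a homotopy sphere, and up to diffeomorphism if $d\mid24$ [W1, W2].

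## 3. Every pair is generic

Let $(X,S)$ be a marked pair. The sequence $0\to K_X\to\mathcal O_X\to\mathcal O_S\to0$ gives $H^1(K_X)=0$, hence $H^2(\mathcal O_X)=0$. So all of $H^2(X;\mathbb C)$ has type $(1,1)$. By the Hodge index theorem, $N$ has signature $(1,\operatorname{rk}N-1)$.

The periods orthogonal to $N$ therefore form a complex manifold $D_N$ with two components, exchanged by conjugation. Let $D$ be the component containing the period $\sigma_0$ of $S$. Call a subset of $D_N$ **thin** if it lies in a countable union of nowhere dense, locally closed analytic subsets.

**Theorem A.** *Let $\kappa$ be a Kähler class on $X$, and let $C_1,\dots,C_e$ be distinct rigid curves. There are a thin set $E\subset D$ and a neighbourhood $\mathcal K$ of $\rho(\kappa)$ in $N_{\mathbb R}$ with the following property. Every $\sigma\in D\setminus E$ is the period of a marked deformation $(X',S')$ such that:*

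* *the image of $H^2(X')$ in $L$ is $N$;*
* *every element of $\mathcal K$ is the restriction of a Kähler class of $X'$;*
* *$X'$ contains $e$ distinct rigid curves, of the same genera as the $C_j$;*
* *if $X$ is a block, or is weak Fano, then so is $X'$.*

*Proof.* The Kähler cone is open in $H^2(X;\mathbb R)$. So we can choose line bundles $H_1,\dots,H_m$, each the cube of a very ample bundle, whose classes form a basis of $H^2(X;\mathbb R)$ in which $\kappa$ has positive coordinates. Their complete linear systems embed
$$X\subset\mathbb P:=\mathbb P^{n_1}\times\dots\times\mathbb P^{n_m}.$$
Let $\mathcal N$ be the normal bundle. Put $h_i=\rho(c_1(H_i))$, and let $\mathcal K$ be the set of positive combinations of the $h_i$.

**Step 1: $H^1(X,\mathcal N(-S))=0$.** Since $\mathcal O(-S)=K_X$, this group is Serre dual to $H^2(\mathcal N^*)$. The conormal sequence gives an exact sequence
$$H^1(\Omega^1_{\mathbb P}|_X)\to H^1(\Omega^1_X)\to H^2(\mathcal N^*)\to H^2(\Omega^1_{\mathbb P}|_X).$$
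The first map is onto, because the classes $c_1(H_i)$ span $H^1(\Omega_X^1)$ and come from $\mathbb P$. The Euler sequence places the last group in an exact sequence
$$H^1(\mathcal O_X)^m\to H^2(\Omega^1_{\mathbb P}|_X)\to\bigoplus_iH^2(H_i^{-1})^{n_i+1}.$$
The left term is zero by hypothesis, and the right term is zero by Kodaira vanishing. Hence $H^2(\mathcal N^*)=0$.

**Step 2: $X$ follows every motion of $S$.** Let $\mathrm{Fl}$ be the Hilbert scheme of flags $S'\subset X'\subset\mathbb P$. We claim that the projection
$$p:\mathrm{Fl}\to\mathrm{Hilb}(\mathbb P),\qquad (S'\subset X')\mapsto S',$$
is smooth at $(S\subset X)$. This follows from Step 1 by a standard criterion going back to Kleppe (cf. [Se, §4.5]). Here is the argument.

Let $R'\to R$ be a surjection of Artin local $\mathbb C$-algebras with one-dimensional kernel $\mathbb C\varepsilon$. Suppose given a flat deformation $S_R\subset X_R$ of the flag and a flat lifting $S_{R'}$ of $S_R$. We must lift $X_R$ so that it contains $S_{R'}$.

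Locally $X_R$ is a complete intersection $f_1=\dots=f_c=0$. The $f_j$ lie in the ideal of $S_R$, so they lift to elements $f_j'$ of the ideal of $S_{R'}$. These define a local flat lifting containing $S_{R'}$.

The other local flat liftings have equations $f_j'+\varepsilon g_j$, where $(g_j)$ is a local section of $\mathcal N$. By flatness of $S_{R'}$, such a lifting contains $S_{R'}$ exactly when all the $g_j$ vanish on $S$. So the local solutions form a torsor under $\mathcal N(-S)$, and Step 1 gives a global solution.

**Step 3: a Zariski open set of K3 surfaces.** Choose a connected Zariski open neighbourhood $B\subset\mathrm{Fl}$ of our flag on which $p$ is smooth and all members $S_b\subset X_b$ are smooth. By Ehresmann's theorem these flags are diffeomorphic to $S\subset X$, compatibly with hyperplane classes and Chern classes. Thus $H^1(\mathcal O_{X_b})=0$, the bundle $K_{X_b}(S_b)$ is trivial, and $S_b$ is a K3 surface. So each $(X_b,S_b)$ is a deformation of $(X,S)$.

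The last two properties in the theorem hold after shrinking $B$:

* Since $K_X\cdot C_j=0$, Riemann–Roch gives $h^1(\mathcal N_{C_j/X})=h^0(\mathcal N_{C_j/X})=0$. Hence the scheme of $e$-tuples of curves in the fibres $X_b$ is étale over $B$ at $(C_1,\dots,C_e)$. Being a tuple of distinct rigid curves of given genera is an open condition, and étale maps are open.
* For a block or a weak Fano threefold, $|-K_X|$ is free and $H^1(-K_X)=0$ (Lemmas 1 and 2 below, which do not use this section). By base change, $|-K_{X_b}|$ is free and of constant dimension on a Zariski neighbourhood. In the block case it is a free pencil with primitive class, so $X_b$ is a block. In the weak Fano case $(-K_{X_b})^3>0$, and Bertini provides a smooth member transverse to $S_b$.

Smooth morphisms are open. So the union $\mathcal U$ of the translates of $p(B)$ under $G=\prod_i GL_{n_i+1}$ is a $G$-invariant Zariski open subset of $\mathrm{Hilb}(\mathbb P)$ containing $S$.

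**Step 4: periods.** Let $D^\circ\subset D$ be the set of periods $\sigma$ of marked K3 surfaces $S_\sigma$ on which all the $h_i$ are ample. By (K1) and openness of ampleness, $D^\circ$ is open, and $S_\sigma$ is unique and varies locally in a holomorphic family.

By (K2), $D\setminus D^\circ$ is the union of the sets $D\cap\delta^\perp$, over the roots $\delta$ orthogonal to some point of the convex hull of the $h_i$. None of these countably many analytic subsets contains $\sigma_0$. Hence $D^\circ$ is connected and has thin complement.

The class $h_i$ on $S_\sigma$ is very ample by (K3), with $h^0=2+h_i^2/2$ and no higher cohomology. At $\sigma_0$ the restriction
$$\mathbb C^{n_i+1}=H^0(X,H_i)\to H^0(S,H_i|_S)$$
is onto, since $H^1(H_i\otimes K_X)=0$. So for every $\sigma\in D^\circ$ we can choose surjections $\mathbb C^{n_i+1}\to H^0(S_\sigma,h_i)$. They embed $S_\sigma$ in $\mathbb P$. They are unique up to $G$, and locally they can be chosen holomorphically in $\sigma$.

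It follows that $\{\sigma\in D^\circ:S_\sigma\notin\mathcal U\}$ is a well-defined closed analytic subset of $D^\circ$. It misses $\sigma_0$, so it is nowhere dense. Let $E$ be its union with $D\setminus D^\circ$.

For $\sigma\in D\setminus E$, we can choose the embedding so that $S_\sigma=S_b$ for some $b\in B$. Put $X'=X_b$. The hyperplane classes of $X'$ form a rational basis of $H^2(X')$ and restrict to the $h_i$. So the isomorphism $H^2(X')\cong H^2(X)$ from Step 3 identifies the two restriction maps to $L$, and both have image $N$. Finally, positive combinations of the hyperplane classes are Kähler on $\mathbb P$, hence on $X'$. ∎

## 4. Basic properties of blocks

The facts in this section appear in [CHNP1]. We include proofs.

**Lemma 1.** *If $(Z,S)$ is a block, then $V=Z\setminus S$ and $Z$ are simply connected, $|-K_Z|$ is a free pencil, and $H^1(-K_Z)=0$.*

*Proof.* Removing the singular fibres from $V$ leaves a bundle with simply connected fibre over a punctured plane. Its fundamental group is generated by loops $\gamma_j$ around the punctures, and it surjects onto $\pi_1(V)$ and $\pi_1(Z)$.

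If the $j$th singular fibre has a component of multiplicity $\mu$, a small disc transverse to that component shows that $\gamma_j^\mu=1$ in $\pi_1(V)$. The multiplicities in a fibre have greatest common divisor $1$, because $[S]$ is primitive. Hence $\gamma_j=1$. The remaining claims follow from $0\to\mathcal O_Z\to\mathcal O_Z(S)\to\mathcal O_S\to0$. ∎

**Lemma 2.** *Let $Y$ be weak Fano, and let $Z$ be its blow-up along $C=S\cap\tilde S$.*

1. *$(Y,S)$ is a pair, $|-K_Y|$ is free, and $H^1(-K_Y)=0$.*
2. *$Z$ is a block with the same lattice $N$. Every restriction to $S$ of a Kähler class of $Y$ is also the restriction of a Kähler class of $Z$. Rigid curves of $Y$ are rigid curves of $Z$.*
3. *$Y$ is semi-Fano if and only if $H^2(Y)\to L$ is injective. In that case $N$ is primitive, $\ker(H^2(Z)\to L)=\mathbb Z[S]$, and $Z$ is a building block if $H^3(Y)$ is torsion-free.*

*Proof.* (1) Kawamata–Viehweg vanishing kills the higher cohomology of $\mathcal O_Y$ and of $-K_Y$. In particular, smooth anticanonical divisors are K3 surfaces. The smooth curve $C$ is nef and big on $S$, so it is connected and has genus at least $2$. The restrictions
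$$H^0(Y,-K_Y)\to H^0(S,\mathcal O_S(C))\to H^0(C,K_C)$$
are onto, and $|K_C|$ is free. Hence $|-K_Y|$ is free.

(2) The threefold $Z\subset Y\times\mathbb P^1$ is the total space of the pencil spanned by $S$ and $\tilde S$. By adjunction the fibre class is $-K_Z$. It is primitive, as it has degree $1$ on a fibre of the exceptional divisor. The blow-up formula gives
$$H^2(Z)=H^2(Y)\oplus\mathbb Z[S],\qquad H^3(Z)\cong H^3(Y)\oplus H^1(C).\tag{3}$$
Since $[S]|_S=0$, the lattice $N$ is unchanged. For Kähler classes, restrict product classes from $Y\times\mathbb P^1$. For curves, note that $Y\setminus S$ is an open subset of $Z\setminus S$.

(3) A surface contracted to a point has trivial restriction of $-K_Y$, so it misses $S$. It therefore gives a nonzero class in the kernel.

Conversely, let $Y$ be semi-Fano. Then $|-K_Y|$ defines a proper map $\phi:U=Y\setminus S\to\mathbb C^n$. Its fibres have dimension at most $1$, and they are finite outside a set of dimension at most $1$. So for any field $\mathbb F$, the constructible sheaf $R^q\phi_*\mathbb F$ vanishes for $q>2$. Its support has dimension $3$ for $q=0$ and at most $1$ for $q=1,2$.

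A constructible sheaf on an affine variety has no cohomology above the dimension of its support [Lz, Theorem 3.1.13]. The Leray spectral sequence thus gives $H^4(U;\mathbb F)=0$. By Poincaré duality, $H^2(Y,S;\mathbb F)=H^2_c(U;\mathbb F)=0$.

Hence $H^2(Y)\otimes\mathbb F\to L\otimes\mathbb F$ is injective for every $\mathbb F$. So $H^2(Y)\to L$ is injective with primitive image. The rest follows from (3). ∎

The injectivity in part 3 is a topological condition. So the deformations of a semi-Fano threefold given by Theorem A are again semi-Fano.

## 5. Matching: proof of (a)

Put $W_0=(T_+\cap T_-)_{\mathbb R}$. By (H1) and (H2) there is an orthogonal decomposition
$$L_{\mathbb R}=(N_+\cap N_-)_{\mathbb R}\oplus W_+\oplus W_-\oplus W_0.$$
The first summand is negative definite, and each of the others has exactly one positive direction. Let $Q_+,Q_-,Q_0$ be the sets of vectors of square $1$ in $W_+,W_-,W_0$. A triple $(k_+,k_-,k_0)\in Q_+\times Q_-\times Q_0$ defines periods
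$$\sigma_\pm=[k_\mp\pm ik_0]\in D_{N_\pm}.$$

**Lemma 3.** *If $E_\pm\subset D_{N_\pm}$ are thin, then almost every triple has $\sigma_+\notin E_+$ and $\sigma_-\notin E_-$.*

*Proof.* We have $(T_\pm)_{\mathbb R}=W_\mp\oplus W_0$. So $W_\mp\oplus iW_0$ is a real form of $(T_\pm)_{\mathbb C}$ on which the quadratic form is real. The map $(k_\mp,k_0)\mapsto\sigma_\pm$ is a double cover of the corresponding real locus of $D_{N_\pm}$.

In suitable holomorphic charts this real locus is $\mathbb R^n\subset\mathbb C^n$. A nonzero holomorphic function on a ball vanishes only on a null subset of $\mathbb R^n$. So the real locus meets a thin set in a null set. Now apply Fubini's theorem. ∎

A "generic family" in the sense of [CHNP2] realises all periods outside a thin set, with all Kähler classes in a fixed open cone. So Lemma 3, with $k_\pm$ chosen in these cones, proves their Proposition 6.18 as stated there.

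For the Main Theorem, use (H2) to choose a triple in which the $k_\pm$ are restrictions of Kähler classes of $X_\pm$. Let $D_\pm\subset D_{N_\pm}$ be the component containing the period of $S_\pm$. After changing the sign of $k_0$ if necessary, $\sigma_+\in D_+$.

If $\sigma_-\notin D_-$, compose the marking of $S_-$ with $-1$ and replace the triple by $(k_+,-k_-,-k_0)$. This preserves $N_-$, $D_-$ and $\sigma_+$, and it conjugates $\sigma_-$. So we may assume $\sigma_\pm\in D_\pm$ for both signs.

Apply Theorem A to both pairs, and perturb the triple slightly using Lemma 3. In the weak Fano case, pass to a block by Lemma 2. We obtain marked blocks, again written $(Z_\pm,S_\pm)$, with lattices $N_\pm$ and periods $\sigma_\pm$. They contain the required rigid curves, and $k_\pm$ is the restriction of a Kähler class of $Z_\pm$.

By Yau's theorem, $S_\pm$ has a hyperkähler triple $(\omega^1_\pm,\omega^2_\pm,\omega^3_\pm)$ with classes $(k_\pm,k_\mp,\pm k_0)$ and with $\omega^2_\pm+i\omega^3_\pm$ holomorphic. The rotated triple $(\omega_-^2,\omega_-^1,-\omega_-^3)$ has classes $(k_+,k_-,k_0)$. It therefore makes $S_-$ a marked K3 surface with the same period and Kähler class as $S_+$.

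By (K1) there is an isomorphism $r$ of these marked surfaces. Holomorphic 2-forms and Ricci-flat Kähler forms are determined by their classes, so $r$ satisfies (2). The gluing results of §2 now apply.

By Lemma 1, $\pi_1(S^1\times V_\pm)$ is generated by the circle factor. The map (1) identifies this circle with a loop in the simply connected $V_\mp$. Van Kampen's theorem gives $\pi_1(M)=1$, so the holonomy is $G_2$. ∎

## 6. Topology: proof of (c) and the Corollary

The $Z_\pm$ are building blocks, by Lemma 2 and because the two extra conditions are topological. By Lemma 1 their homology is free and vanishes in degrees $1$ and $5$. Identify $S_+$ and $S_-$ by $r$, and call the result $S$.

Following [CN], glue $\Delta\times Z_+$ to $\Delta\times Z_-$ along $\Delta\times\Delta\times S$ by formula (1), and smooth the corners. The result is a compact oriented 8-manifold $P$ with $\partial P=M$. The submanifolds $Z_\pm=0\times Z_\pm$ have trivial normal bundles and meet transversally in $S$, and $P\simeq Z_+\cup_SZ_-$.

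Since $[S]$ is primitive, Mayer–Vietoris gives
$$\begin{aligned}
H^j(P)&=\{(a_+,a_-)\in H^j(Z_+)\oplus H^j(Z_-):a_+|_S=a_-|_S\}\quad(j=2,4),\\
H^3(P)&\cong L/(N_++N_-)\oplus H,\qquad H^5(P)=0.
\end{aligned}$$
In homology, using Poincaré duality on $Z_\pm$ and $S$, it gives
$$\begin{aligned}
H_6(P)&=\mathbb Z[Z_+]\oplus\mathbb Z[Z_-],& H_5(P)&=0,\\
H_4(P)&=\bigl(H^2(Z_+)\oplus H^2(Z_-)\bigr)/\mathbb Z([S],-[S]),& H_3(P)&\cong(T_+\cap T_-)\oplus H.
\end{aligned}$$
These homology groups are free.

Let $q_j:H_{8-j}(P)\cong H^j(P,M)\to H^j(P)$ be the natural map. Since $H_5(P)=H^5(P)=0$, the exact sequence of $(P,M)$ yields
$$H^2(M)=\operatorname{coker}q_2,\quad H^3(M)\cong H^3(P)\oplus\ker q_4,\quad H^4(M)\cong\operatorname{coker}q_4\oplus H_3(P).\tag{4}$$

A generic cycle in $Z_\pm$ can be pushed off $Z_\pm$, and it meets $Z_\mp$ exactly where it meets $S$. Therefore
$$q_2[Z_+]=(0,[S]),\qquad q_2[Z_-]=([S],0),\qquad q_4(x_+,x_-)=\bigl(\iota_+(x_-|_S),\,\iota_-(x_+|_S)\bigr).$$

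Choose splittings $H^2(Z_\pm)=\mathbb Z[S]\oplus K_\pm\oplus N_\pm$. Dually, $H^4(Z_\pm)=\mathbb Z\oplus K_\pm^*\oplus N_\pm^*$, where the first coordinate is restriction to $S$. Since $N_\pm$ is primitive, $\iota_\pm$ is the projection of $L$ onto $N_\pm^*=L/T_\pm$. Hence
$$\begin{aligned}
\operatorname{coker}q_2&\cong(N_+\cap N_-)\oplus K,\\
\ker q_4&\cong\mathbb Z\oplus K\oplus(N_+\cap T_-)\oplus(N_-\cap T_+),\\
\operatorname{coker}q_4&\cong\mathbb Z\oplus K^*\oplus L/(N_-+T_+)\oplus L/(N_++T_-).
\end{aligned}$$
Substituting in (4) gives the cohomology of $M$.

The submanifolds $M$ and $Z_\pm$ of $P$ have trivial normal bundles, and $c_1(Z_\pm)^2=[S]^2=0$. So
$$p_1(M)=p_1(P)|_M,\qquad p_1(P)|_{Z_\pm}=p_1(Z_\pm)=-2c_2(Z_\pm).$$
This identifies $p_1(M)$ in the summand $\operatorname{coker}q_4$. That group is the kernel of a homomorphism $\bigoplus_\pm H^4(Z_\pm)/\iota_\pm N_\mp\to\mathbb Z$, so it is also a direct summand of this sum. The divisibility statement follows. ∎

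*Proof of the Corollary.* If the ranks add up to at most $11$, embed the orthogonal sum of $N_+$ and $N_-$ primitively in $L$. Each $N_\pm$ has a unique primitive embedding up to $O(L)$, so this configuration is realised by markings.

When $N_+\perp N_-$ we have $N_+\cap N_-=0$ and $W_\pm=(N_\pm)_{\mathbb R}$, so (H1) and (H2) hold. Also $\iota_\pm N_\mp=0$ and $K=0$. Part (c) shows that $H^2(M)=0$ and that the cohomology is torsion-free, so $M$ is 2-connected. It also gives the stated values of $b_3(M)$ and $d$. Finally $c_2(Z_\pm)\cdot S=24$, so $d\mid48$. The classification quoted in §2 finishes the proof. ∎

## 7. Associatives: proof of (b)

Let $C$ be one of the rigid curves in $V=V_\pm$, and let $I$ be the complex structure of $V$. Then $A=S^1\times C$ is associative for $\varphi_\infty=d\theta\wedge\omega+\operatorname{Re}\Omega$, and its normal bundle is pulled back from $\mathcal N_{C/V}$.

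Let $a$ be a unit tangent vector of $C$, and let $v$ be normal to $C$. The formula for $\varphi_\infty$ gives
$$\partial_\theta\times v=Iv,\qquad (Ia)\times v=a\times Iv=-I(a\times v).$$
Hence
$$\mathcal D=I\partial_\theta+\mathcal P,\qquad \mathcal Pv=a\times(\nabla_a^\perp v+I\nabla^\perp_{Ia}v)=2\,a\times\bar\partial_av.$$

The operator $\mathcal P$ is $I$-antilinear and commutes with $\partial_\theta$, so it anticommutes with $I\partial_\theta$. Both $I\partial_\theta$ and $\mathcal P=\mathcal D-I\partial_\theta$ are self-adjoint. Therefore
$$\|\mathcal Dv\|_{L^2}^2=\|\partial_\theta v\|_{L^2}^2+\|\mathcal Pv\|_{L^2}^2.$$
It follows that $\ker\mathcal D=H^0(\mathcal N_{C/V})=0$. Being elliptic and self-adjoint, $\mathcal D$ is invertible.

Now take a $G_2$-structure $\varphi$ close to $\varphi_\infty$ near $A$, and a small normal field $v$. Evaluate the associator of $\varphi$ on the tangent planes of the graph of $v$. The result is normal to the graph and vanishes exactly when the graph is associative. Transport it back to $A$ and project it to the normal bundle of $A$; for small data this projection is injective. This defines a $C^1$ map
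$$F:C^{1,\alpha}\times C^3\to C^{0,\alpha}$$
near $(0,\varphi_\infty)$, whose zeros $(v,\varphi)$ are the associative graphs. Its derivative in $v$ at that point is $\mathcal D$, up to a nonzero constant.

Since $\varphi_\ell\to\varphi_\infty$ smoothly near $A$, the implicit function theorem gives $\varphi_\ell$-associatives $A_\ell$ converging to $A$. They are smooth by elliptic regularity, and rigid because invertibility of the derivative is an open condition. Distinct curves give distinct limits, hence distinct associatives for large $\ell$. This completes the proof of the Main Theorem. ∎

## References

[B] A. Beauville, *Fano threefolds and K3 surfaces*, The Fano Conference (2004); arXiv:math/0211313.

[CHNP1] A. Corti, M. Haskins, J. Nordström, T. Pacini, *Asymptotically cylindrical Calabi–Yau 3-folds from weak Fano 3-folds*, Geom. Topol. 17 (2013), 1955–2059.

[CHNP2] A. Corti, M. Haskins, J. Nordström, T. Pacini, *$G_2$-manifolds and associative submanifolds via semi-Fano 3-folds*, Duke Math. J. 164 (2015), 1971–2092; arXiv:1207.4470.

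[CN] D. Crowley, J. Nordström, *Exotic $G_2$-manifolds*, Math. Ann. 381 (2021); arXiv:1411.0656.

[H] D. Huybrechts, *Lectures on K3 Surfaces*, Cambridge University Press, 2016.

[HHN] M. Haskins, H.-J. Hein, J. Nordström, *Asymptotically cylindrical Calabi–Yau manifolds*, J. Differential Geom. 101 (2015), 213–265.

[J] D. Joyce, *Compact Manifolds with Special Holonomy*, Oxford University Press, 2000.

[K] A. Kovalev, *Twisted connected sums and special Riemannian holonomy*, J. Reine Angew. Math. 565 (2003), 125–160.

[KL] A. Kovalev, N.-H. Lee, *K3 surfaces with non-symplectic involution and compact irreducible $G_2$-manifolds*, Math. Proc. Cambridge Philos. Soc. 151 (2011), 193–218.

[KLPZ] A.-S. Kaloghiros, Y. Liu, A. Petracci, J. Zhao, *The boundary of K-moduli of prime Fano threefolds of genus twelve*, arXiv:2603.29827.

[La] T. Langlais, *Analysis and spectral theory of neck-stretching problems*, arXiv:2301.03513.

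[Lz] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.

[M] R. McLean, *Deformations of calibrated submanifolds*, Comm. Anal. Geom. 6 (1998), 705–747.

[Ni] V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980), 103–167.

[No] J. Nordström, *Extra-twisted connected sum $G_2$-manifolds*, arXiv:1809.09083.

[Sa] T. Sano, *Unobstructedness of deformations of weak Fano manifolds*, Int. Math. Res. Not. (2014).

[Se] E. Sernesi, *Deformations of Algebraic Schemes*, Springer, 2006.

[W1] D. Wilkens, *Closed $(s-1)$-connected $(2s+1)$-manifolds, $s=3,7$*, Bull. London Math. Soc. 4 (1972), 27–31.

[W2] D. Wilkens, *On the inertia groups of certain manifolds*, J. London Math. Soc. 9 (1975), 537–548.
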